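\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}

\title{Combinatorics and algorithms for graphs\\ with few independent bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum weight independent set (MWIS) problem is conjectured to be solvable in polynomial time for $F$-free graphs whenever every component of $F$ is a path or a subdivided claw. Dabrowski, de Werra, Lozin and Zamaraev solved the unweighted problem for $F=S_{1,1,3}$ when a biclique $K_{p,p}$ is also forbidden. Chudnovsky and Rz\k{a}\.zewski recently extended this to all such $F$ and to arbitrary weights. We show that it is enough to forbid a disjoint union of bicliques: MWIS can be solved in polynomial time for $(F,kK_{p,p})$-free graphs, for all such $F$ and all $k$ and $p$. This follows from a structural result, namely that the independent sets of these graphs can be covered by polynomially many $K_{p,p}$-free induced subgraphs. Forbidding some $kK_{p,p}$ is also necessary for such covers to exist.
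\end{abstract}

\section{Introduction}

A set of vertices in a graph is \emph{independent} if no two of them are joined by an edge. In the \textsc{maximum weight independent set} (MWIS) problem, the vertices have non-negative weights and we seek an independent set of largest total weight. Let $\mathcal S$ be the class of forests in which every component is a path or a subdivided claw. Alekseev~\cite{Ale82} showed that the problem remains NP-hard, even with unit weights, when finitely many induced subgraphs are forbidden and none of them belongs to $\mathcal S$. It is conjectured that forbidding any $F\in\mathcal S$ makes the problem polynomial. A quasi-polynomial algorithm is known for every such $F$~\cite{GLMPPR}. Polynomial-time algorithms have been published only in special cases, such as the fork~\cite{LM08}, the path $P_6$~\cite{GKPP} and disjoint unions of claws~\cite{BM18}.

Much more is known if a biclique is forbidden as well. Dabrowski, de Werra, Lozin and Zamaraev~\cite{DWLZ} proved that there are exactly three minimal infinite classes of augmenting graphs, formed by paths, bicliques and once-subdivided stars. They used this to solve the unweighted problem for $(S_{1,1,3},K_{p,p})$-free graphs. Abrishami et al.~\cite{ACDPR} solved MWIS for every $F\in\mathcal S$ when $K_{p,p}$ is excluded as a subgraph. In November 2026, building on work of Hajebi and Spirkl~\cite{HS26}, Chudnovsky and Rz\k{a}\.zewski~\cite{CR26} generalized both results by solving MWIS for $(F,K_{p,p})$-free graphs.

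Here we allow induced bicliques of any size, and only limit how many large ones can occur with no edges between them. Our main result (Theorem~\ref{thm:main}) is that
\begin{quote}
\emph{for every $F\in\mathcal S$ and all $k,p\ge 1$, MWIS can be solved in polynomial time in the class of $(F,kK_{p,p})$-free graphs.}
\end{quote}
The theorem of~\cite{CR26} is the case $k=1$, and we use it as a subroutine. For $k,p\ge2$, already the class of $(S_{1,1,3},kK_{p,p})$-free graphs contains all three minimal classes of augmenting graphs from~\cite{DWLZ}.

The proof is based on covers. A $kK_2$-free graph has polynomially many maximal independent sets~\cite{Ale91,BY89}. Brandst\"adt and Mosca~\cite{BM18}, developing an argument of Farber~\cite{Far89}, covered the independent sets of a $kK_{1,3}$-free graph by polynomially many claw-free induced subgraphs. Their argument relies on the fact that a vertex of a claw-free graph has at most two neighbours in an independent set. Biclique-free graphs have no such bound. Nevertheless, we prove the analogous covering result for $(F,kK_{p,p})$-free graphs (Theorem~\ref{thm:cover}).

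Section~\ref{sec:covers} introduces covers and the known results that we need. Section~\ref{sec:pairs} shows how to destroy the large bicliques between two biclique-free sets. Section~\ref{sec:app} contains the algorithm, and Section~\ref{sec:con} discusses what remains open.

\medskip
All graphs are finite and simple. We write $N(v)$ for the neighbourhood of a vertex $v$. For $U\subseteq V(G)$ we put $N(U)=\bigcup_{u\in U}N(u)$ and $N[U]=U\cup N(U)$. We let $G[U]$ be the subgraph induced by $U$, and $\alpha(U)$ the largest size of an independent subset of $U$. Two vertices \emph{touch} if they are equal or adjacent. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. The \emph{biclique} $K_{p,p}$ is the complete bipartite graph with two parts of size $p$, and $kK_{p,p}$ is the disjoint union of $k$ copies of it. The \emph{subdivided claw} $S_{a,b,c}$ consists of three paths of lengths $a,b,c$ sharing one end. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. A class is \emph{hereditary} if it is closed under taking induced subgraphs.

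\section{Biclique-free covers}
\label{sec:covers}

Let $A$ and $Y$ be sets of vertices, not necessarily disjoint. We call the pair $(A,Y)$ \emph{$r$-thin} if there is no induced $K_{r,r}$ with one part in $A$ and the other in $Y$. A set $A$ is \emph{$r$-thin} if $(A,A)$ is, that is, if $G[A]$ is $K_{r,r}$-free. Thinness is preserved by taking subsets and by increasing $r$.

A \emph{$p$-cover} of $G$ is a family of $p$-thin sets such that every independent set of $G$ is contained in one of them. Given a $p$-cover of polynomial size, we can solve MWIS in an $F$-free graph by applying the following theorem to each member.

\begin{theorem}[\cite{CR26}]\label{thm:CR}
For every $F\in\mathcal S$ and $p\ge1$, a maximum weight independent set in an $(F,K_{p,p})$-free graph can be found in polynomial time.
\end{theorem}

There is an obvious obstruction to small covers.

\begin{lemma}\label{lem:lower}
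Every $p$-cover of $kK_{p,p}$ has at least $2^k$ members.
\end{lemma}
\begin{proof}
Choosing one part of each biclique gives $2^k$ independent sets. The union of any two of them contains a whole biclique.
\end{proof}

We will show that for $F$-free graphs there is no other obstruction. We need one more known result. It is due to Hajebi and Spirkl~\cite[Lemma~6.2]{HS26}, and was made algorithmic in~\cite[Section~3.1]{CR26}.

\begin{lemma}[\cite{HS26,CR26}]\label{lem:HS}
For all $b,r,k\ge1$ there are a constant $c$ and a polynomial-time algorithm with the following property. Given a $K_{r,r}$-free graph and a family of non-empty vertex sets of size at most $b$, the algorithm returns either $k$ pairwise anticomplete members of the family, or a set $H$ with $\alpha(H)\le c$ that meets every member.
\end{lemma}

Thinness will mostly be used in the following form.

\begin{lemma}\label{lem:KST}
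For all $r\ge1$ and $\eta>0$ there is an integer $\lambda=\lambda(r,\eta)\ge1/\eta$ such that the following holds for every $r$-thin pair $(L,M)$ of independent sets.
\begin{enumerate}[(i)]
\item If $|L|,|M|\ge\lambda$, then vertices chosen uniformly and independently from $L$ and $M$ touch with probability at most $\eta$.
\item If $|M|\ge\lambda$, then fewer than $\lambda$ vertices of $L$ have more than $\eta|M|$ neighbours in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The adjacencies between $L$ and $M$ define a bipartite graph on disjoint copies of these sets, and this graph has no $K_{r,r}$ subgraph. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, it has at most $r^{1/r}|L||M|^{1-1/r}+r|M|$ edges. The probability in (i) is therefore at most $(r/\lambda)^{1/r}+(r+1)/\lambda$, which is at most $\eta$ for large $\lambda$. If (ii) failed, the vertices in question and $M$ would contradict~(i).
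\end{proof}

\section{Bicliques between two thin sets}
\label{sec:pairs}

The union of two thin sets need not be thin, since every biclique is the union of two independent sets. We now show that in a $kK_{p,p}$-free graph, the large bicliques between two thin sets can be destroyed by deleting vertices from just one of them, according to their adjacency to a bounded number of vertices of the other. No forest is forbidden in this section.

The proof combines the minimax theorem with sampling, as has been done in~\cite{ABKKW,BLT,HZ26}. The sampling step adapts the proof of the $\varepsilon$-net theorem~\cite{HW87}. We cannot apply that theorem directly, since thin sets may contain large cliques and have unbounded VC-dimension. We use the Sauer--Shelah lemma~\cite{Sauer}: if a family of subsets of a set $Q$ has more than $(|Q|+1)^{\ell}$ members, then there is an $\ell$-element set $Q_0\subseteq Q$ each of whose subsets is the intersection of $Q_0$ with a member of the family.

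\begin{theorem}\label{thm:pairs}
For all $k,p,q\ge1$ there is a constant $c=c(k,p,q)$ with the following property. Let $A$ and $Y$ be $p$-thin sets in a $kK_{p,p}$-free graph. Then there is an independent set $R\subseteq A$ with $|R|\le c$ such that the pair $(A,Y')$ is $c$-thin, where
\[
Y'=\{y\in Y: |N(y)\cap R|<q\}.
\]
\end{theorem}

\begin{proof}
Put $\varepsilon=1/(4k^2p^2)$ and choose an integer $m$ such that
\begin{equation}\label{eq:m}
\varepsilon m\ge16
\qquad\text{and}\qquad
(2m+1)^{kp+q}\,2^{\,q-\varepsilon m/2}\le\tfrac1{10}.
\end{equation}
Let $\eta=\min\{\varepsilon,1/(20m^2)\}$, $\lambda=\lambda(p,\eta)$ and $c=(2^{2m+1}+1)\lambda$.

Let $\mathcal P$ be the set of pairs $(M,L)$ of independent sets $M\subseteq A$ and $L\subseteq Y$ of size $\lambda$ that are complete to each other. If $\mathcal P$ is empty, we may take $R=\emptyset$, so assume that it is not.

\medskip\noindent
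\emph{Step 1: a distribution on $A$.}
For $B=(M,L)$ and $B'=(M',L')$ in $\mathcal P$, let $\delta(B,B')$ be the probability that vertices chosen uniformly and independently from $M$ and $L'$ touch. Let $\pi$ be any probability distribution on $\mathcal P$. We claim that the expectation of $\delta(B,B')$, for independent $B,B'$ with distribution $\pi$, exceeds $2\varepsilon$.

Suppose not. Draw $k$ pairs $(M_i,L_i)$ independently from $\pi$, and then draw $p$ vertices uniformly and independently from each of the $2k$ sets. Two vertices drawn from $M_i$ and $M_j$, where possibly $i=j$, touch with probability at most $\eta$, by Lemma~\ref{lem:KST}(i). The same holds for $L_i$ and $L_j$. For $i\ne j$, two vertices drawn from $M_i$ and $L_j$ touch with probability at most $2\varepsilon$. There are fewer than $2k^2p^2=1/(2\varepsilon)$ of these events, so in some outcome none of them occurs. The drawn vertices then induce $kK_{p,p}$, a contradiction.

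In particular, for every $\pi$ there is a $B\in\mathcal P$ such that the expectation of $\delta(B,B')$ over $B'\sim\pi$ is at least $2\varepsilon$. By the minimax theorem, there is a distribution $\sigma$ on $\mathcal P$ such that, for every $B'\in\mathcal P$, the expectation of $\delta(B,B')$ over $B\sim\sigma$ is at least $2\varepsilon$. Let $\nu$ be the distribution of a uniformly random vertex of $M$, where $(M,L)\sim\sigma$. Each vertex has $\nu$-probability at most $1/\lambda\le\varepsilon$. Call $y\in Y$ \emph{heavy} if $\nu(N(y))\ge\varepsilon$. By the choice of $\sigma$,
\begin{equation}\label{eq:heavy}
\text{for every $(M,L)\in\mathcal P$, the set $L$ contains a heavy vertex.}
\end{equation}
Moreover, two independent samples from $\nu$ touch with probability at most $\eta$, by Lemma~\ref{lem:KST}(i).

\medskip\noindent
\emph{Step 2: there are few popular neighbourhoods.}
Let $Q$ be a set of vertices. Call $\Gamma\subseteq Q$ \emph{popular} if $Y$ contains $\lambda$ pairwise non-adjacent vertices $y$ with $N(y)\cap Q=\Gamma$. We claim that if $Q$ is independent, then it has at most $(|Q|+1)^{kp}$ popular subsets.

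Otherwise, let $Q_0$ be a set of size $kp$ given by the Sauer--Shelah lemma, and split it into sets $Q_1,\dots,Q_k$ of size $p$. For each $i$ there is an independent set $L_i\subseteq Y$ of size $\lambda$, all of whose vertices have neighbourhood $Q_i$ in $Q_0$. These sets are disjoint from $Q_0$, as $Q_0$ is independent. Draw $p$ vertices uniformly and independently from each $L_i$. By Lemma~\ref{lem:KST}(i), the probability that some two of them touch is at most $k^2p^2\eta<1$. So in some outcome these vertices and $Q_0$ induce $kK_{p,p}$, a contradiction.

\medskip\noindent
\emph{Step 3: sampling.}
Draw $x_1,\dots,x_m$ (the first sample) and $x'_1,\dots,x'_m$ (the second sample) independently from $\nu$, and let $Q$ be the set of drawn vertices. Consider the following events, where entries of a sample are counted with multiplicity.
\begin{itemize}
\item $\mathcal G$: no two of the $2m$ drawn vertices touch.
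\item $\mathcal E$: there is an independent set $J$ of $2^{2m+1}\lambda$ heavy vertices, each adjacent to fewer than $q$ entries of the first sample.
\item $\mathcal E'$: some popular subset of $Q$ contains fewer than $q$ entries of the first sample and at least $\varepsilon m/2$ entries of the second.
\end{itemize}
The event $\mathcal G$ fails with probability at most $2m^2\eta\le1/10$.

Condition on a first sample satisfying $\mathcal E$, and fix $J$. For $y\in J$, the number of entries of the second sample adjacent to $y$ is binomial with mean at least $\varepsilon m\ge16$. By Chebyshev's inequality, it is less than $\varepsilon m/2$ with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$ this happens for at most half of $J$. Among the other vertices of $J$, of which there are then at least $2^{2m}\lambda$, some $\lambda$ have the same neighbourhood in $Q$. Hence $\Pr(\mathcal E')\ge\Pr(\mathcal E)/2$.

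Next, condition on the unordered pairs $\{x_i,x'_i\}$, and suppose that they satisfy $\mathcal G$. This fixes $Q$ and its popular subsets, while the orders within the pairs remain uniform and independent. Fix a popular set $\Gamma$. Suppose that $a$ of the pairs have both vertices in $\Gamma$ and $b$ of them have exactly one. For $\Gamma$ to witness $\mathcal E'$ we need $a<q$ and $a+b\ge\varepsilon m/2$. We also need fewer than $q$ of the $b$ pairs to have their vertex of $\Gamma$ in the first sample. The probability of this is at most
\[
(b+1)^q\,2^{-b}\le(m+1)^q\,2^{\,q-\varepsilon m/2}.
\]
By Step~2 and~(\ref{eq:m}), we get $\Pr(\mathcal E'\cap\mathcal G)\le1/10$. Therefore $\Pr(\mathcal E')\le1/5$ and $\Pr(\mathcal E)\le2/5$.

Choose an outcome in which $\mathcal G$ holds and $\mathcal E$ fails, and let $R=\{x_1,\dots,x_m\}$. Suppose that there is an induced $K_{c,c}$ with parts $M\subseteq A$ and $L\subseteq Y'$. By~(\ref{eq:heavy}), every $\lambda$ vertices of $L$ include a heavy one. So $L$ contains at least $c-\lambda=2^{2m+1}\lambda$ heavy vertices, and $\mathcal E$ holds. This contradiction shows that $(A,Y')$ is $c$-thin.
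\end{proof}

\section{Independent sets in $(F,kK_{p,p})$-free graphs}
\label{sec:app}

Our algorithm removes thin layers from the graph one at a time, in such a way that every remaining vertex has many pairwise non-adjacent neighbours in the last layer. In Section~\ref{sec:str} we show that an $F$-free graph has room for only a bounded number of suitably chosen layers. In Section~\ref{sec:alg} we construct the layers and merge them.

\subsection{The structure of thin layers in $F$-free graphs}
\label{sec:str}

The first lemma is a variant of a lemma of Chudnovsky, Codsi, Lokshtanov, Milani\v{c} and Sivashankar~\cite{CCLMS}. We include a proof of the form that we need.

\begin{lemma}\label{lem:few}
For all $F\in\mathcal S$, $r\ge1$ and $\varepsilon>0$ there is an integer $m$ with the following property. In an $F$-free graph, let $A$ be an $r$-thin set with $\alpha(A)\ge m$, and let $L$ be an independent set such that $(L,A)$ is $r$-thin. Then fewer than $m$ vertices $y\in L$ satisfy $\alpha(N(y)\cap A)\ge\varepsilon\,\alpha(A)$.
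\end{lemma}

\begin{proof}
Let $K_g^{(2)}$ be obtained from the complete graph $K_g$ by subdividing each edge twice. For large $g$ it contains $F$ as an induced subgraph: place the centres of the claws at branch vertices, and route the legs and the path components through disjoint sets of further branch vertices. Fix such a $g$ with $g\ge4/\varepsilon$. Let $\rho$ be the Ramsey number $R(g,g)$, and put $\eta=\min\{g^{-4},1/(2\rho)\}$ and $\lambda=\lambda(r,\eta)$. Choose $m>\max\{2\lambda\rho,\lambda g^2\}$.

Put $a=\alpha(A)$. Suppose that there are $m$ vertices $y\in L$, each having an independent set $J_y\subseteq N(y)\cap A$ of size at least $\varepsilon a$. Note that $\varepsilon a\ge\lambda$. Draw an arc from $y$ to another such vertex $y'$ if $y'$ has more than $\eta|J_y|$ neighbours in $J_y$. By Lemma~\ref{lem:KST}(ii), all out-degrees are less than $\lambda$, so the underlying graph is $2\lambda$-colourable. Hence there are vertices $y_1,\dots,y_\rho$ with no arcs between them.

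Let $J_i$ consist of the vertices of $J_{y_i}$ that are adjacent to no $y_j$ with $j\ne i$. The sets $J_i$ are pairwise disjoint, and $|J_i|\ge\varepsilon a/2$. Colour a pair $ij$ red if there is a matching of size $\lambda$ between $J_i$ and $J_j$, and blue otherwise. By the choice of $\rho$, one of two cases occurs.
\begin{enumerate}
\item There are $g$ indices all of whose pairs are blue. For each of these pairs, delete the vertices of a maximal matching between the two sets. Fewer than $\lambda g^2<a$ vertices are deleted. What remains of the $g$ sets is an independent subset of $A$ with more than $g\varepsilon a/2-a\ge a$ vertices.

\item There are $g$ indices all of whose pairs are red. For each of these pairs, fix a matching of size $\lambda$ and choose one of its edges, uniformly and independently. By Lemma~\ref{lem:KST}(i), two ends of edges chosen for different pairs touch with probability at most $g^{-4}$. There are fewer than $g^4$ such events, so in some outcome none occurs. The chosen edges and the $g$ vertices $y_i$ then induce $K_g^{(2)}$, which contains $F$.
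\end{enumerate}
Both cases are impossible.
\end{proof}

For a sequence of vertex sets $W_1,W_2,\dots$ and a vertex $v$, we write
\[
\phi_j(v)=\alpha(N(v)\cap W_j).
\]
We call pairwise disjoint sets $W_1,\dots,W_h$ with $W_h\neq\emptyset$ an \emph{$(r,d)$-tower of height $h$} if they have the following three properties:
\begin{enumerate}[(a)]
\item every set $W_j$ and every pair $(W_j,W_{j+1})$ is $r$-thin;
\item $\phi_j(y)\ge d$ for all $y\in W_{j+1}$;
\item $\phi_j(z)\le\phi_j(y)$ for all $y\in W_{j+1}$ and all $z\in W_i$ with $i\ge j+2$.
\end{enumerate}
The next lemma would be false without Property~(c). Indeed, take a complete $d$-ary tree and join every vertex to all of its descendants. The levels satisfy (a) and (b) with $r=2$, but the graph is $P_4$-free.

\begin{lemma}\label{lem:tower}
For all $F\in\mathcal S$ and $r\ge1$ there are integers $h\ge2$ and $d\ge1$ such that no $F$-free graph contains an $(r,d)$-tower of height $h$.
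\end{lemma}

\begin{proof}
Form a rooted tree $T$ from $F$ by adding a root adjacent to one vertex of each component. Put $t=|V(T)|$, $h=t+1$, $\varepsilon=1/(2t)$ and $\eta=1/(2t^2)$. Let $\lambda=\lambda(r,\eta)$, let $m$ be given by Lemma~\ref{lem:few} for $F,r,\varepsilon$, and put $d=2\max\{m,\lambda\}/\eta$. Note that $\varepsilon d\ge m$.

Suppose that an $F$-free graph contains an $(r,d)$-tower $W_1,\dots,W_h$. For each $y\in W_{j+1}$ with $j\ge 1$, fix an independent set $J(y)\subseteq N(y)\cap W_j$ of size $\phi_j(y)\ge d$. Say that a vertex $z\ne y$ \emph{spoils} $y$ if $z$ has more than $\varepsilon|J(y)|$ neighbours in $J(y)$.

We embed $T$ level by level, placing the vertices of depth $i$ in $W_{h-i}$. After depth $i$ has been placed, we require that the placed vertices induce a copy of the corresponding part of $T$, and that none of them spoils a vertex of depth $i$. Any vertex of $W_h$ can serve as the root.

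Suppose that depth $i$ has been placed and that $T$ has vertices of depth $i+1$. Put $j=h-i-1$, so that $j\ge2$. For each placed vertex $y$ of depth $i$, let $C(y)$ be the set of vertices of $J(y)$ whose only placed neighbour is $y$. Then $C(y)$ is an independent subset of $W_j$, and
\[
|C(y)|\ge(1-t\varepsilon)|J(y)|\ge d/2.
\]
Map each child of $y$ to a uniformly random vertex of $C(y)$, making all choices independently. There are three kinds of bad event.
\begin{enumerate}
\item Two given new vertices touch. This has probability at most $\eta$ by Lemma~\ref{lem:KST}(i), since $W_j$ is $r$-thin.

\item A given new vertex $x'\in C(y')$ spoils another given new vertex $x$. Condition on $x$. The pair $(C(y'),J(x))$ is $r$-thin by Property~(a), and $\eta\le\varepsilon$. By Lemma~\ref{lem:KST}(ii), fewer than $\lambda$ choices of $x'$ spoil $x$. The probability is thus at most $2\lambda/d\le\eta$.

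\item A given old vertex $z$ spoils a given new vertex $x\in C(y)$. Let $A=N(z)\cap W_{j-1}$. Property~(c) gives $\alpha(A)\le|J(x)|$ for every $x\in C(y)$. So if $z$ spoils $x$, then
\[
\alpha(N(x)\cap A)>\varepsilon|J(x)|\ge\max\{\varepsilon\,\alpha(A),\,m\}.
\]
If there is any such $x$, then $\alpha(A)\ge m$, and Lemma~\ref{lem:few} applied to $A$ and $C(y)$ shows that there are fewer than $m$ of them. The probability is thus at most $2m/d\le\eta$.
\end{enumerate}
There are fewer than $2t^2=1/\eta$ bad events, so some outcome avoids them all. This outcome places depth $i+1$ as required. In the end we obtain an induced copy of $T$, and hence of $F$, a contradiction.
\end{proof}

\subsection{Finding covers of $(F,kK_{p,p})$-free graphs}
\label{sec:alg}

From now on $F\in\mathcal S$, $k$ and $p$ are fixed, $G$ is an $(F,kK_{p,p})$-free graph, and $I$ is an independent set of $G$ that is unknown to the algorithm.

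To \emph{guess} an object means to branch over a list of candidates, computed in polynomial time without knowledge of $I$. In the analysis, we follow a branch in which the candidate has the stated properties with respect to $I$. For example, we can guess any vertex set of bounded size. A bounded number of successive guesses creates polynomially many branches.

For fixed $r$, we can test in polynomial time whether a set is $r$-thin. We abandon a branch as soon as a computed set that ought to be thin fails this test. Thus Theorem~\ref{thm:CR} and Lemma~\ref{lem:HS} are applied only to valid inputs, in every branch.

\begin{lemma}\label{lem:trim}
There are constants $r_1$ and $r_2$, depending only on $k$ and $p$, such that the following holds for any given $p$-thin set $Y$.
\begin{enumerate}[(i)]
\item We can guess a set $Y'\subseteq Y$ such that $I\cap Y\subseteq Y'$ and $(Y',I)$ is $r_1$-thin.
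\item Given also a $p$-thin set $A$ such that $(A,I)$ is $r_1$-thin, we can guess a set $Y''\subseteq Y$ such that $|(I\cap Y)\setminus Y''|\le r_2$ and $(A,Y'')$ is $r_2$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $r_1=c(k,p,1)$ and apply Theorem~\ref{thm:pairs} to the $p$-thin sets $I$ and $Y$, with $q=1$. We guess the resulting set $R\subseteq I$ and take $Y'=Y\setminus N(R)$. No vertex of $I$ is lost, as $I$ is independent.

For (ii), let $c=c(k,p,r_1)$ and $r_2=2^cr_1$. Apply Theorem~\ref{thm:pairs} to $A$ and $Y$, with $q=r_1$. We guess the resulting independent set $R\subseteq A$, and let $Y''$ consist of the vertices of $Y$ with fewer than $r_1$ neighbours in $R$. Then $(A,Y'')$ is $c$-thin, and so $r_2$-thin. Since $(A,I)$ is $r_1$-thin, any $r_1$ vertices of $R$ have fewer than $r_1$ common neighbours in $I$. Hence at most $2^cr_1$ vertices of $I$ are lost.
\end{proof}

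\begin{lemma}\label{lem:merge}
Given two $p$-thin sets $A$ and $Y$, we can guess a $p$-thin set containing $I\cap(A\cup Y)$.
\end{lemma}

\begin{proof}
Obtain $A'$ from $A$ by Lemma~\ref{lem:trim}(i). Then obtain $Y''$ from $Y$ and $A'$ by Lemma~\ref{lem:trim}(ii), and guess $E=(I\cap Y)\setminus Y''$. The set $X=A'\cup Y''\cup E$ contains $I\cap(A\cup Y)$.

Put $r=\max\{p,r_2\}$. Among any $3r$ vertices of $X$, there are $r$ in $A'$ or $r$ in $Y''$. Since $A'$, $Y''$ and $(A',Y'')$ are $r$-thin, it follows that $X$ is $3r$-thin.

Apply Lemma~\ref{lem:HS} to the vertex sets of the induced copies of $K_{p,p}$ in $G[X]$. No $k$ of them are pairwise anticomplete, so we obtain a set $H\subseteq X$ of bounded independence number that meets all of them. Guess $S=I\cap H$ and return
\[
S\cup\bigl(X\setminus(H\cup N(S))\bigr).
\]
This set contains $I\cap X$. It is $p$-thin, because the vertices of $S$ are isolated in it and its other vertices avoid $H$.
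\end{proof}

We can now construct the covers. As in~\cite{Far89,BM18}, we work with initial segments of an ordering of the vertices. Here the ordering is changed after each layer, so as to ensure Property~(c) of towers.

\begin{theorem}\label{thm:cover}
For every $F\in\mathcal S$ and all $k,p\ge1$, a $p$-cover of an $(F,kK_{p,p})$-free graph can be found in polynomial time. In particular, these graphs have $p$-covers of polynomial size.
\end{theorem}

\begin{proof}
We use induction on $k$. For $k=1$ we take $\{V(G)\}$, so let $k\ge2$. It suffices to guess a $p$-thin set containing $I$, since the $p$-thin sets returned by all the branches then form a $p$-cover.

Put $r=\max\{2,p,r_2\}$, let $h$ and $d$ be given by Lemma~\ref{lem:tower} for $F$ and $r$, and put $D=2pd$. In this proof, a \emph{biclique} is the vertex set of an induced $K_{p,p}$.

Start with $Z_0=V(G)$ and $W_0=\emptyset$. In stage $j$, for $j=1,\dots,h-1$, we construct sets $W_j,E_j,U_j,Z_j\subseteq Z_{j-1}$ such that
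\begin{itemize}
\item $W_j$, $E_j$ and $U_j$ are $p$-thin;
\item $(W_j,I)$ is $r_1$-thin and $(W_{j-1},W_j)$ is $r_2$-thin;
\item $I\cap Z_{j-1}\subseteq W_j\cup E_j\cup U_j\cup Z_j$.
\end{itemize}
If $Z_{j-1}$ contains no biclique, we put $U_j=Z_{j-1}$ and $W_j=E_j=Z_j=\emptyset$. Otherwise we proceed as follows.

\medskip\noindent
\emph{Choosing a segment.}
Order the vertices of $Z_{j-1}$ by non-increasing value of $\phi_{j-1}(v)=\alpha(N(v)\cap W_{j-1})$. These values can be computed by Theorem~\ref{thm:CR}, as $W_{j-1}$ is $p$-thin. Let $P_j$ be the longest initial segment for which there is a biclique $B_j\subseteq Z_{j-1}$ with
\[
|N[B_j]\cap I\cap P_j|\le D.
\]
The empty segment has this property, so $P_j$ exists. We guess $P_j$ and $B_j$. Extending a segment by one vertex increases the left-hand side by at most one. The maximality of $P_j$ therefore implies that, if $P_j\ne Z_{j-1}$, then
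\begin{equation}\label{eq:many}
|N[B]\cap I\cap P_j|\ge D\qquad\text{for every biclique }B\subseteq Z_{j-1}.
\end{equation}

\medskip\noindent
\emph{Constructing the layer.}
The set $P_j\setminus N[B_j]$ is anticomplete to $B_j$, so it induces a $(k-1)K_{p,p}$-free graph. By induction we compute a $p$-cover of this graph, and we guess a member containing $I\cap(P_j\setminus N[B_j])$. To this member we apply Lemma~\ref{lem:trim}(i), and to the result we apply Lemma~\ref{lem:trim}(ii) with $A=W_{j-1}$.

We obtain a $p$-thin set $W_j\subseteq P_j$ such that $(W_j,I)$ is $r_1$-thin and $(W_{j-1},W_j)$ is $r_2$-thin. The set $E_j=(I\cap P_j)\setminus W_j$ has at most $D+r_2$ vertices, and we guess it. It is independent, and so it is $p$-thin.

\medskip\noindent
\emph{Splitting the remainder.}
Let $Y_j=Z_{j-1}\setminus(P_j\cup N(E_j))$, and use Theorem~\ref{thm:CR} to compute
\[
Z_j=\{v\in Y_j:\phi_j(v)\ge d\},
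\qquad
U_j=Y_j\setminus Z_j.
\]
As $I$ avoids $N(E_j)$, we have $I\cap Z_{j-1}\subseteq W_j\cup E_j\cup U_j\cup Z_j$.

It remains to check that $U_j$ is $p$-thin. Suppose that it contains a biclique $B$. Then $P_j\ne Z_{j-1}$, so~(\ref{eq:many}) applies. Since $B$ is disjoint from $P_j$ and has no neighbour in $E_j$, it has at least $D=2pd$ neighbours in $I\cap W_j$. One of its $2p$ vertices, say $v$, is adjacent to at least $d$ of them. Thus $\phi_j(v)\ge d$, contrary to $v\in U_j$. This completes stage $j$.

\medskip
We claim that $Z_{h-1}=\emptyset$. Otherwise, let $W_h$ consist of a single vertex of $Z_{h-1}$. In this case every stage has chosen a segment, and for all $j<i\le h$ we have
\[
W_j\subseteq P_j
\qquad\text{and}\qquad
W_i\subseteq Z_j\subseteq Z_{j-1}\setminus P_j.
\]
So $W_1,\dots,W_h$ are pairwise disjoint. Property~(a) holds by construction and because $|W_h|=1<r$. Property~(b) holds because $W_{j+1}\subseteq Z_j$. For Property~(c), let $y\in W_{j+1}$ and $z\in W_i$ with $i\ge j+2$. Then $y\in P_{j+1}$ and $z\in Z_j\setminus P_{j+1}$. So $y$ precedes $z$ in the ordering of stage $j+1$, which means that $\phi_j(y)\ge\phi_j(z)$. We have found an $(r,d)$-tower of height $h$, contradicting Lemma~\ref{lem:tower}.

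Consequently, $I$ is contained in the union of the $3(h-1)$ sets $W_j,E_j,U_j$, all of which are $p$-thin. Applying Lemma~\ref{lem:merge} repeatedly, we guess a single $p$-thin set containing $I$. Each branch makes a bounded number of guesses and a bounded number of calls to the algorithm for $k-1$, so the total running time is polynomial.
\end{proof}

\begin{theorem}\label{thm:main}
For every $F\in\mathcal S$ and all $k,p\ge1$, the \textsc{maximum weight independent set} problem can be solved for $(F,kK_{p,p})$-free graphs in polynomial time.
\end{theorem}

\begin{proof}
Compute a $p$-cover by Theorem~\ref{thm:cover}. Each member induces an $(F,K_{p,p})$-free graph, in which we find a maximum weight independent set by Theorem~\ref{thm:CR}. Some member contains an optimal solution for the whole graph, so the heaviest set found is optimal.
\end{proof}

Together with the hardness result of~\cite{Ale82}, this gives a dichotomy.

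\begin{corollary}\label{cor:dichotomy}
Let $M$ be a finite set of graphs, one of which is a disjoint union of complete bipartite graphs. For graphs with no induced subgraph in $M$, MWIS is solvable in polynomial time if $M\cap\mathcal S\ne\emptyset$, and is NP-hard otherwise.
\end{corollary}

Theorem~\ref{thm:cover} and Lemma~\ref{lem:lower} also determine exactly when small covers exist.

\begin{corollary}\label{cor:minimal}
Let $p\ge1$ and let $\mathcal C$ be a hereditary class that excludes some graph in $\mathcal S$. If $kK_{p,p}\notin\mathcal C$ for some $k$, then the graphs in $\mathcal C$ have $p$-covers of polynomial size. Otherwise, for infinitely many $n$, some $n$-vertex graph in $\mathcal C$ has no $p$-cover with fewer than $2^{n/(2p)}$ members.
\end{corollary}

\section{Conclusion}
\label{sec:con}

We have shown that the independent sets of an $(F,kK_{p,p})$-free graph, for $F\in\mathcal S$, can be covered by polynomially many $K_{p,p}$-free induced subgraphs, and we have deduced a polynomial-time algorithm for MWIS. The degree of the polynomial depends on Ramsey numbers, and we have not tried to optimize it.

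We have not proved the conjecture that MWIS is polynomial for $F$-free graphs with no second forbidden graph. By Theorem~\ref{thm:main}, any hereditary class of $F$-free graphs in which the problem is not polynomial must contain every disjoint union of bicliques. By Corollary~\ref{cor:minimal}, these are exactly the classes that have no $p$-covers of polynomial size for any $p$. So covers of this kind cannot settle the remaining cases on their own.

Finally, we do not know whether the forest is needed in Theorem~\ref{thm:cover}. Apart from the computation of the values $\phi_j$, it is used only to bound the height of a tower. Does every $kK_{p,p}$-free graph have a $p$-cover of polynomial size? For $p=1$ the answer is positive~\cite{Ale91,BY89}.

\end{document}
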